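\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathbb{K}}

\title{A Short Proof of the Oracle Rate for Regularized Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansson and Pouzo showed that, for any continuous regularization, Lepski's choice of tuning parameter attains the oracle rate. We prove their theorem in a few lines, with no lemmas and no case distinctions. The key observation is that the largest minimizer of the maximum of the sampling and approximation errors passes Lepski's test. The proof gives a finite sample bound and does not need the sampling error to be monotone. We also give short proofs of their theorems on consistency and generalized asymptotic linearity.
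\end{abstract}

\renewcommand\contentsname{Table of Contents}
\tableofcontents

\section{Introduction}

It has been known since \citet{Lepski} that a tuning parameter can be chosen without knowing the bias: one takes the most regularized estimator that agrees, up to noise, with all the less regularized ones. \citet{JP}, henceforth JP, study this rule for general regularizations in the sense of \citet{BickelLi}. Their main theorem on rates (Theorem 4.1 there) says that on any finite grid the rule does as well, up to a constant, as the best trade-off between the sampling and approximation errors. The purpose of this paper is to give a simpler proof of that theorem.

Proofs of such results compare the selected tuning parameter with an infeasible one, and their length depends on which one is used. The classical choice is the \emph{crossing point}, the first grid point at which the sampling error is at least the approximation error. It passes the test, but on a coarse grid it can be far from optimal. A second argument is therefore needed, usually under a bound on the ratio of consecutive sampling errors.\footnote{See \citet{PS}, \citet{Mathe}, \citet[Theorem 3.2]{BMM} and \citet{SSK}. The two triangle inequalities in our proof, and the resulting constant 6, are standard in this literature. The method of \citet{GL} also admits a short analysis, but it is a different selection rule.} JP avoid that restriction by taking the better of the two grid points around the crossing, at the cost of four lemmas. The other usual choice is the \emph{minimizer of the sum} of the two errors. It is optimal by definition but can fail the test, so one argues separately according to whether the selected value lies below or above it. This is the route of \citet[Theorem 6]{LTND}, the shortest earlier argument we know of that needs no restriction on the grid.\footnote{That result is stated for real-valued estimators and a close variant of the rule, and it assumes that both errors are monotone. See also \citet{TL}.}

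We use instead the \emph{largest minimizer of the maximum} of the two errors. This point has both properties at once: it is optimal by definition, and one line shows that it passes the test. The second argument and the case distinction both disappear, and so does the assumption that the sampling error is monotone. The choice of this point is our contribution; we are not aware of an earlier use of it for this purpose.

For completeness we also prove the other general theorems of JP: the extension to closed sets of tuning parameters, consistency, and generalized asymptotic linearity. For the last two the underlying ideas are those of JP, and we only shorten their execution. No result of JP is used in any proof.

\bigskip

\textbf{Notation.} The point mass at $z$ is $\Delta_z$, and $\|\cdot\|_2$ is the norm of $L^2(P)$. As in JP, $L^2_0(P)$ is the set of non-zero elements of $L^2(P)$ with mean zero. Probabilities and expectations of non-measurable quantities are outer ones.

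\section{Setup}\label{sec:setup}

We recall the framework of JP. The data $Z_1,Z_2,\dots$ are IID with law $P$ on $\mathbb{Z}\subseteq\mathbb{R}^d$, and $P_n$ is the empirical distribution. The law $P$ belongs to a \textbf{model} $\mathcal{M}$, a set of Borel probability measures. A \textbf{parameter} is a mapping $\psi$ from $\mathcal{M}$ to a normed space $(\Theta,\|\cdot\|)$. We write $\mathcal{D}$ for the discretely supported probability measures and $ca(\mathbb{Z})$ for the finite signed measures.

\begin{definition}[Regularization]
Let $\K\subseteq\mathbb{R}_+$ be unbounded. A regularization of $\psi$ is a family $(\psi_k)_{k\in\K}$ of $\Theta$-valued mappings on a domain $\mathbb{D}_\psi\subseteq ca(\mathbb{Z})$ containing $\mathcal{M}\cup\mathcal{D}$, such that $B_k(P)\equiv\|\psi_k(P)-\psi(P)\|\to0$ as $k\to\infty$ for every $P\in\mathcal{M}$.
\end{definition}

\begin{definition}[Continuous Regularization]
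A regularization is continuous at $P$ with respect to a distance $d$ if
\[
\|\psi_k(P')-\psi_k(P)\|\le\delta_k(d(P',P))\qquad\text{for all } k\in\K,\ P'\in\mathbb{D}_\psi,
\]
where each $\delta_k:\mathbb{R}_+\to\mathbb{R}_+$ is continuous, non-decreasing, and vanishes exactly at $0$.
\end{definition}

\section{Data-driven Choice of Tuning Parameter}\label{sec:choice}

For each $n$, let $\K_n\subseteq\K$ be finite and non-empty, and let $r_n>0$. Take any bounds on the sampling and approximation errors,
\begin{equation}\label{eq:bounds}
s_k\ge\delta_k(r_n^{-1})\quad\text{and}\quad b_k\ge B_k(P)\qquad(k\in\K_n),\qquad\text{with } k\mapsto b_k \text{ non-increasing}.
\end{equation}
Their dependence on $n$ and $P$ is suppressed. JP denote them by $\bar\delta_k(r_n^{-1})$ and $\bar B_k(P)$, and require in addition that $s_k$ be non-decreasing in $k$. The \textbf{Lepski choice} is $\tilde k_n\equiv\min\mathcal{L}_n$, where
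\[
\mathcal{L}_n\equiv\{j\in\K_n:\ \|\psi_j(P_n)-\psi_k(P_n)\|\le4s_k\ \text{ for all } k\ge j\text{ in }\K_n\}.
\]
It exists because $\max\K_n\in\mathcal{L}_n$. We say that the elements of $\mathcal{L}_n$ \emph{pass the test}.

Our main result contains Theorem 4.1 of JP.

\begin{theorem}\label{thm:main}
Let the regularization be continuous at $P$ with respect to $d$. On the event $\{d(P_n,P)\le r_n^{-1}\}$,
\begin{equation}\label{eq:oracle}
\|\psi_{\tilde k_n}(P_n)-\psi(P)\|\le6\inf_{k\in\K_n}\max\{s_k,b_k\}.
\end{equation}
In particular, if $d(P_n,P)=o_P(r_n^{-1})$, then
\[
\|\psi_{\tilde k_n}(P_n)-\psi(P)\|=O_P\Big(\inf_{k\in\K_n}\{s_k+b_k\}\Big).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{remark}[Idea of the proof]
To the right of its largest minimizer, $\max\{s_k,b_k\}$ is strictly above its minimum. The approximation error cannot be responsible, because it does not increase. So at each such $k$ the sampling error $s_k$ dominates both errors at $k$ and both errors at the minimizer. Adding these four terms gives the threshold $4s_k$. $\triangle$
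\end{remark}

\begin{remark}[Infinite grids]
Appendix \ref{app:closed} shows that the same idea gives (\ref{eq:oracle}) when $\K_n$ is closed rather than finite. This recovers Theorem D.1 of JP. $\triangle$
\end{remark}

\subsection{Examples}

The first example shows why the usual comparison points do not give so short a proof. The second shows that the remaining monotonicity assumption is needed. In both, $\K_n=\{1,2\}$, $\Theta=\mathbb{R}$ and $\psi\equiv0$.

\begin{example}[Other comparison points]
Let $(s_1,s_2)=(\epsilon,1)$ and $(b_1,b_2)=(2\epsilon,0)$ with $\epsilon$ small. The crossing point is $2$, where $s_2+b_2=1$, while the oracle value is $3\epsilon$.

Now let $(s_1,s_2)=(1,2)$, $(b_1,b_2)=(9,9)$, $\psi_1\equiv9$ and $\psi_2\equiv-9$. The sum is minimized at $1$, which fails the test since $18>4s_2$. The point $1$ also minimizes the maximum, so it matters that we take the \emph{largest} minimizer. $\triangle$
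\end{example}

\begin{example}[Non-monotone approximation error]
Let $\K=\mathbb{N}$, $\psi_2\equiv1$, and $\psi_k\equiv0$ for $k\ne2$. Take $\delta_k(t)=t$ and $s_k=r_n^{-1}$. Once $r_n>4$ we have $\tilde k_n=2$, so the error equals $1$, whereas $s_1+B_1(P)=r_n^{-1}$. Hence $b_k$ cannot in general be replaced by $B_k(P)$. $\triangle$
\end{example}

\section{Consistency and Asymptotic Representations}\label{sec:gal}

The two other general theorems of JP assert the existence of a deterministic sequence of tuning parameters. The first result below contains their Theorem 3.1.

\begin{theorem}\label{thm:cons}
Let the regularization be continuous at $P$ with respect to $d$, and let $d(P_n,P)=o_P(1)$. Then there is a sequence $(k_n)_n$ in $\K$ such that $B_{k_n}(P)=o(1)$, $\delta_{k_n}(d(P_n,P))=o_P(1)$ and $\|\psi_{k_n}(P_n)-\psi(P)\|=o_P(1)$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:gal}.
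\end{proof}

From now on $\Theta\subseteq\mathbb{R}$. Let $\mathcal{T}_P\equiv\{a(\mu-P):a\ge0,\ \mu\in\mathcal{D}\}$, and let $\mathcal{C}$ be a class of subsets of $\mathcal{T}_P$. Let $\tau$ be a locally convex topology on $ca(\mathbb{Z})$ whose seminorms are dominated by the total variation norm.

\begin{definition}[Differentiable Regularization]
A regularization is DIFF$(P,\mathcal{C})$ if for each $k\in\K$ there is a linear, $\tau$-continuous $D_k:\mathcal{T}_P\to\mathbb{R}$ such that $\eta_k(Q)\equiv\psi_k(P+Q)-\psi_k(P)-D_k[Q]$ satisfies
\[
\lim_{t\downarrow0}\ \sup_{Q\in U}|\eta_k(tQ)|/t=0\qquad\text{for all }U\in\mathcal{C}.
\]
\end{definition}

Put $\varphi_k(z)\equiv D_k[\Delta_z-P]$. We take $\varphi_k$ to be measurable and not almost surely zero. This convention is implicit in JP, who standardize by $\|\varphi_k\|_2$. The next result is their Theorem 6.1.

\begin{theorem}\label{thm:gal}
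Let the regularization be DIFF$(P,\mathcal{C})$. Suppose that for each $\epsilon>0$ some $U\in\mathcal{C}$ contains $\sqrt n(P_n-P)$ with probability at least $1-\epsilon$ for all large $n$. Then there are $k_n\to\infty$ in $\K$ and $(\nu_k)_{k\in\K}$ in $L^2_0(P)$ such that
\begin{equation}\label{eq:gal}
\psi_{k_n}(P_n)-\psi_{k_n}(P)-\frac1n\sum_{i=1}^n\nu_{k_n}(Z_i)=o_P\big(n^{-1/2}\|\nu_{k_n}\|_2\big).
\end{equation}
If the members of $\mathcal{C}$ are $\tau$-bounded, one can take $\nu_k=\varphi_k$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:gal}.
\end{proof}

\begin{remark}[Centering of the influence]\label{rem:center}
The last sentence of the theorem covers Gateaux, Hadamard and Fr\'echet differentiability. For an arbitrary class $\mathcal{C}$, expansion (\ref{eq:gal}) still holds with $\varphi_k$ in place of $\nu_k$, but $\varphi_k$ need not have mean zero, contrary to what JP state after their theorem. For instance, let $\mathcal{M}$ consist of atomless laws, let $\psi\equiv0$, and let $\psi_k(Q)=\sum_zQ(\{z\})$. With the total variation topology and $\mathcal{C}=\{\mathcal{T}_P\}$ the hypotheses hold, since $\eta_k\equiv0$, and yet $\varphi_k\equiv1$. Appendix \ref{app:center} covers such classes by a purely formal change of $\varphi_k$ on a set that the sample is unlikely to meet. $\triangle$
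\end{remark}

\section{Conclusion}

Once the comparison point is taken to be the largest minimizer of $\max\{s_k,b_k\}$, the oracle rate of the Lepski choice follows from two triangle inequalities. The argument is carried out for a fixed sample and uses only distances. It therefore applies unchanged to data-dependent bounds $s_k$ and to parameters in a metric space.

\appendix

\section{Appendix for Section \ref{sec:choice}}

Write $x_k\equiv\psi_k(P_n)$, $\theta\equiv\psi(P)$ and $m_k\equiv\max\{s_k,b_k\}$. All indices range over $\K_n$.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
On the event $\{d(P_n,P)\le r_n^{-1}\}$, continuity of the regularization and (\ref{eq:bounds}) give
\begin{equation}\label{eq:err}
\|x_k-\theta\|\le\delta_k(r_n^{-1})+B_k(P)\le2m_k\qquad\text{for all }k.
\end{equation}
Let $j$ be the largest minimizer of $k\mapsto m_k$. For $k>j$ we have $m_k>m_j\ge b_j\ge b_k$, so $m_k=s_k$ and
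\[
\|x_j-x_k\|\le2m_j+2m_k\le4s_k.
\]
Thus $j\in\mathcal{L}_n$, and so $j\ge\tilde k_n$. Since $\tilde k_n$ passes the test,
\[
\|x_{\tilde k_n}-\theta\|\le\|x_{\tilde k_n}-x_j\|+\|x_j-\theta\|\le4s_j+2m_j\le6m_j .
\]
This is (\ref{eq:oracle}). The rate follows because $m_k\le s_k+b_k$, and because the event has probability tending to one when $d(P_n,P)=o_P(r_n^{-1})$.
\end{proof}

\subsection{Extension of Theorem \ref{thm:main}}\label{app:closed}

\begin{theorem}
Let the regularization be continuous at $P$ with respect to $d$. Let $\K_n\subseteq\K$ be non-empty and closed in $\mathbb{R}$, and let $k\mapsto\psi_k(P_n)$ be continuous on $\K_n$. Assume (\ref{eq:bounds}) and, as in JP, that $s_k$ is non-decreasing and $b_k\to0$ as $k\to\infty$. Then, on the event $\{d(P_n,P)\le r_n^{-1}\}$, the minimum $\tilde k_n$ exists and (\ref{eq:oracle}) holds.
\end{theorem}

\begin{proof}
Inequality (\ref{eq:err}) holds as before. We first show that $\tilde k_n$ exists. If $\K_n$ is bounded, its maximum lies in $\mathcal{L}_n$. If it is unbounded, then $b_j\le s_j$ for some $j$, because $s_k$ is positive and non-decreasing and $b_k\to0$. Then $m_j\le m_k=s_k$ for all $k\ge j$, so $j\in\mathcal{L}_n$ by (\ref{eq:err}). Thus $\mathcal{L}_n$ is non-empty, and its infimum $\ell$ lies in $\K_n$. For $k>\ell$, letting $j\to\ell$ within $\mathcal{L}_n$ in $\|x_j-x_k\|\le4s_k$ shows that $\ell\in\mathcal{L}_n$.

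Now fix $h\in\K_n$ and let $A\equiv\{k:m_k\le m_h\}$. If some $k\in A$ satisfies $k\ge\tilde k_n$, then $\|x_{\tilde k_n}-\theta\|\le4s_k+2m_k\le6m_h$. Otherwise $j\equiv\sup A$ lies in $\K_n$, satisfies $h\le j\le\tilde k_n$, and has $\|x_j-\theta\|\le2m_h$ by (\ref{eq:err}) and continuity. For $k>j$ we have $m_k>m_h\ge b_h\ge b_k$, so $m_k=s_k$ and $\|x_j-x_k\|\le2m_h+2m_k\le4s_k$. Hence $j\in\mathcal{L}_n$, so $j=\tilde k_n$ and $\|x_{\tilde k_n}-\theta\|\le2m_h$. Taking the infimum over $h$ gives (\ref{eq:oracle}).
\end{proof}

\section{Appendix for Section \ref{sec:gal}}\label{app:gal}

Both theorems rest on the standard diagonal principle, which can also be proved by minimizing a maximum.

\begin{lemma}\label{lem:diag}
If $X_{k,n}\ge0$ and $X_{k,n}=o_P(1)$ for each fixed $k\in\K$, then $X_{k_n,n}=o_P(1)$ for some deterministic $k_n\to\infty$ in $\K$.
\end{lemma}

\begin{proof}
Fix $\kappa_i\to\infty$ in $\K$. Let $i_n$ minimize $c_{i,n}\equiv\max\{E[\min(X_{\kappa_i,n},1)],\,1/i\}$ over $1\le i\le n$. For every $i$ we have $\limsup_nc_{i_n,n}\le\lim_nc_{i,n}=1/i$. Hence $c_{i_n,n}\to0$, and $k_n\equiv\kappa_{i_n}$ has both properties.
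\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Apply Lemma \ref{lem:diag} to $X_{k,n}=\delta_k(d(P_n,P))$. Then $B_{k_n}(P)\to0$ because $k_n\to\infty$, and $\|\psi_{k_n}(P_n)-\psi(P)\|\le X_{k_n,n}+B_{k_n}(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gal}]
The functional $D_k$ is bounded on every $\tau$-bounded subset of $\mathcal{T}_P$. Otherwise that subset would contain $Q_i$ with $|D_k[Q_i/i]|\ge1$, although $Q_i/i\to0$ in $\tau$. The measures $\Delta_z-P$ have total variation at most $2$, so $\varphi_k$ is bounded.

The next step is the usual delta method argument \citep[Ch.~20]{vdV}, as in JP. Let $\mathbb{G}_n\equiv\sqrt n(P_n-P)$ and $U\in\mathcal{C}$. On the event $\{\mathbb{G}_n\in U\}$,
\[
\sqrt n\,|\eta_k(P_n-P)|\le\sqrt n\sup_{Q\in U}|\eta_k(Q/\sqrt n)|\to0 .
\]
By the hypothesis on $\mathcal{C}$, it follows that $X_{k,n}\equiv\sqrt n\,|\eta_k(P_n-P)|/\|\varphi_k\|_2=o_P(1)$ for each $k$. By linearity, $D_k[P_n-P]=n^{-1}\sum_{i=1}^n\varphi_k(Z_i)$. Lemma \ref{lem:diag} therefore gives $k_n\to\infty$ for which (\ref{eq:gal}) holds with $\nu_k=\varphi_k$.

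If the members of $\mathcal{C}$ are $\tau$-bounded, the first paragraph shows that $n^{-1/2}\sum_{i=1}^n\varphi_k(Z_i)=D_k[\mathbb{G}_n]=O_P(1)$. The law of large numbers then gives $E_P[\varphi_k(Z)]=0$. For other classes $\mathcal{C}$, the centering is done in Appendix \ref{app:center}.
\end{proof}

\subsection{Centering for an Arbitrary Class}\label{app:center}

Let $\mu_k\equiv E_P[\varphi_k(Z)]$, and keep $\nu_k=\varphi_k$ whenever $\mu_k=0$. If $P$ has finite support this is always the case, because $\sum_zP(\{z\})(\Delta_z-P)=0$ and $D_k$ is linear.

Otherwise there are Borel sets of arbitrarily small positive probability. Since $k_n\to\infty$, the number $N_k\equiv\max(\{1\}\cup\{n:k_n=k\})$ is finite. When $\mu_k\ne0$, choose a Borel set $A_k$ with $0<P(A_k)\le N_k^{-2}$ and $|\mu_k|P(A_k)^{-1/2}\ge2\|\varphi_k\|_2$, and put
\[
\nu_k\equiv\varphi_k-\mu_k1_{A_k}/P(A_k).
\]
Then $\nu_k$ has mean zero, and $\|\nu_k\|_2\ge\|\varphi_k\|_2>0$ by the triangle inequality. Moreover, $\nu_{k_n}$ and $\varphi_{k_n}$ agree at $Z_1,\dots,Z_n$ except on an event of probability at most $nN_{k_n}^{-2}\le1/n$. Hence (\ref{eq:gal}) for $(\varphi_k)_k$ implies (\ref{eq:gal}) for $(\nu_k)_k$. \qed

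\end{document}
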